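\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AV}{\mathcal{A}}
\newcommand{\ff}{\vec f\,}
\newcommand{\ww}{\vec w}
\newcommand{\pp}{\vec p}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Weighted Bounds for Maximal Rough Singular Integrals]{A Short Proof of the Weighted Bounds for Maximal Multilinear Rough Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multilinear rough singular integrals, maximal truncations, multiple weights, interpolation}
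\subjclass[2020]{Primary 42B20, 42B25}

\begin{abstract}
Let $m\ge2$, $1<q\le\infty$, and let $\Omega\in L^q(\mathbb{S}^{mn-1})$ have mean zero. Park recently proved that the maximally truncated $m$-linear singular integral with angular part $\Omega$ satisfies
$$\|\LL_\Omega^*(f_1,\dots,f_m)\|_{L^p(v_{\ww})}\lesssim\|\Omega\|_{L^q}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}$$
for $1<p_j<\infty$, $p_j\ge q'$, $1/p=\sum_j1/p_j$ and $\ww\in A_{\pp/q'}$. We give a short proof of the full theorem that assumes no earlier result on rough operators. After interpolation in $\Omega$, weights have to be considered only for bounded $\Omega$, where classical Calder\'on-Zygmund theory suffices. The required unweighted estimate follows from Young's inequality and the method of rotations.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper gives a short proof of Park's weighted inequality \cite{Park3} for the maximal truncations of multilinear singular integrals with rough kernels. Fix $m\ge2$ and $n\ge1$, put $d=mn$, and write points of $\R^d$ as $y=(y_1,\dots,y_m)$ with $y_j\in\R^n$. Given $\Omega\in L^1(\Sp)$, let $K(y):=\Omega(y/|y|)|y|^{-d}$. For a tuple $\ff=(f_1,\dots,f_m)$ of functions in $L^\infty_c(\R^n)$, the space of bounded functions with compact support, set
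$$\LL_\Omega^*\ff(x):=\sup_{\epsilon>0}\bigg|\int_{|y|>\epsilon}K(y)\prod_{j=1}^mf_j(x-y_j)\,dy\bigg|.$$
The cancellation condition
\begin{equation}\label{cancel}
\int_{\Sp}\Omega(\theta)\,d\sigma(\theta)=0
\end{equation}
is assumed only where we say so. We write $\|\Omega\|_q$ for the norm in $L^q(\Sp)$.

The linear theory goes back to Calder\'on and Zygmund \cite{CZ}, and its weighted form to Duoandikoetxea and Rubio de Francia \cite{DR}, Watson \cite{Wa} and Duoandikoetxea \cite{Du}. Multilinear operators with regular kernels were treated by Coifman and Meyer \cite{CM} and by Grafakos and Torres \cite{GT}. For rough kernels, Grafakos, He and Honz\'ik \cite{GHH} obtained bilinear bounds by a wavelet decomposition. These were extended in \cite{HP,GHHP1,GHHP2}, and Dosidis and Slav\'ikov\'a \cite{DS} reached every $q>1$ with the help of shifted square functions. Work on the maximal truncations \cite{BH,GHHP3,Park1} led to the following unweighted result.

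\begin{known}[\cite{Park1}]\label{thmA}
Let $1<q\le\infty$, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_j1/p_j$. Assume that $\sum_{j\in J}1/p_j<|J|/q'+1/q$ for all nonempty $J\subset\{1,\dots,m\}$. If $\Omega\in L^q(\Sp)$ satisfies \eqref{cancel}, then
$\|\LL^*_\Omega\ff\|_p\lesssim\|\Omega\|_q\prod_j\|f_j\|_{p_j}$.
\end{known}

The relevant weights are those of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. A weight is a measurable function that is positive and finite almost everywhere. For a cube $Q$ and $0<t<\infty$, let $\langle h\rangle_{t,Q}:=(|Q|^{-1}\int_Q|h|^t)^{1/t}$, and let $\langle h\rangle_{\infty,Q}$ be the essential supremum of $|h|$ on $Q$. If $\pp=(p_1,\dots,p_m)\in[1,\infty)^m$ and $1/p=\sum_j1/p_j$, a tuple of weights $\ww=(w_1,\dots,w_m)$ belongs to $A_{\pp}$ when
\begin{equation}\label{Ap}
\sup_Q\,\langle v_{\ww}\rangle_{1,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{1/(p_j-1),Q}^{p/p_j}<\infty,\qquad\text{where }v_{\ww}:=\prod_{j=1}^mw_j^{p/p_j}.
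\end{equation}
Park proved the next theorem first for the principal value operator \cite{Park2} and then for $\LL_\Omega^*$ \cite{Park3}. Only its proof is new here.

\begin{theorem}\label{main}
Let $1<q\le\infty$ and $1<p_1,\dots,p_m<\infty$, with $p_j\ge q'$ for all $j$ and $1/p=\sum_j1/p_j$. If $\ww\in A_{\pp/q'}$ and $\Omega\in L^q(\Sp)$ satisfies \eqref{cancel}, then
$$\|\LL_\Omega^*\ff\|_{L^p(v_{\ww})}\lesssim\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}$$
for all $f_1,\dots,f_m\in L^\infty_c(\R^n)$.
\end{theorem}

The proof in \cite{Park3} imports an unweighted decay estimate from \cite{Park1} and kernel estimates from \cite{Park2}. From these it derives a sharp maximal function inequality for $L^q$ kernels, and it reaches $p_j=q'$ by a further interpolation with Theorem \ref{thmA}. We use none of these results. What we quote is classical: the Hardy-Littlewood and Littlewood-Paley inequalities, basic properties of weights, and the multilinear theory for regular kernels recalled in Section \ref{sec:cz}.

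The main simplification is to regard $\Omega$ as one more variable in the interpolation. The spaces in Theorem \ref{main} lie, with parameter $1/q'$, between
$$\Omega\in L^1,\ \ f_j\in L^\infty\qquad\text{and}\qquad\Omega\in L^\infty,\ \ f_j\in L^{p_j/q'}(w_j).$$
The first end has no weights. At the second, $\Omega$ is bounded and $\ww$ is in the Calder\'on-Zygmund class for the exponents $p_j/q'$. The reverse H\"older inequality lets us move both ends slightly inwards, and this covers $p_j=q'$ together with $p_j>q'$. Near the second end, the $\mu$th frequency piece of the operator has norm $O(2^{\alpha\mu})$ for every $\alpha>0$, by the standard theory. Near the first end its norm is $O(2^{-\delta\mu})$. We prove this directly from two short lemmas, one based on the method of rotations and one on Young's inequality.

Several ingredients have a history. Playing decay against slow growth by interpolation with change of measure is the method of \cite{DR,Wa,Du} and, in the present setting, of \cite{Park2,Park3}. The bound $2^{\alpha\mu}$ for bounded $\Omega$ is obtained as in \cite{GHH}. Interpolation in $\Omega$ has been used for unweighted and single-scale estimates in \cite{DS,BS}, and by Cao, Du and Yabuta \cite{CDY} in their proof of sparse bounds for the principal value operator. Apart from the choice of cutoffs, the decay in Proposition \ref{prop:unw} is known from \cite{Park1}. The argument closest to ours is that of Cen \cite[Proposition 2.1]{Cen}, who also combines a bound for $\Omega\in L^1$, obtained by radial averaging with two annular factors, with local Fourier decay for bounded $\Omega$. For $m=2$, wavelets had already been avoided by Bhojak and Shrivastava \cite{BS}. Lemma \ref{lem:rot} is a multilinear form of the vector-valued lemma in \cite{DR}. The convolution argument with exponent $2m/(m-1)$ in Lemma \ref{lem:decay} is of the kind used by Kato, Miyachi and Tomita \cite{KMT}, and this exponent also occurs in \cite{GHHP1}.

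\medskip

{\bf Organization.}
Section \ref{sec:prelim} collects the standard tools. Section \ref{sec:main} deduces Theorem \ref{main} from an unweighted and a weighted proposition, whose proofs occupy Sections \ref{sec:unw} and \ref{sec:w}.

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $m$, $n$, the exponents and the weights. They never depend on $\Omega$, on the input functions, or on the indices $\mu$, $s$, $N$. For $\kappa\in L^1(\R^d)$ and $s\in\Z$ we write
$$T[\kappa]\ff(x):=\int_{\R^d}\kappa(y)\prod_{j=1}^mf_j(x-y_j)\,dy,\qquad\kappa_s(y):=2^{-sd}\kappa(2^{-s}y).$$

\subsection{Maximal inequalities}

Let $\mathbf M\ff(x):=\sup_{Q\ni x}\prod_j\langle f_j\rangle_{1,Q}$. Splitting $\R^d$ into dyadic shells gives
\begin{equation}\label{ptM}
\sup_s|T[\kappa_s]\ff|\lesssim\mathbf M\ff\qquad\text{if }|\kappa(y)|\le(1+|y|)^{-d-2}.
\end{equation}
By \cite[Theorem 3.7]{LOPTT}, if $1<p_j<\infty$ and $\ww\in A_{\pp}$, then
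\begin{equation}\label{wM}
\|\mathbf M\ff\|_{L^p(v_{\ww})}\lesssim\prod_j\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}

For $e\in\R^n$ let $M_eh(x):=\sup_s\int_{2^s}^{2^{s+1}}|h(x-te)|\,dt/t$. The one-dimensional maximal theorem, applied on lines parallel to $e$, shows that $M_e$ is bounded on $L^r$ for $1<r<\infty$, uniformly in $e$ (the case $e=0$ being trivial). Hence, if $1/r=\sum_{j=1}^m1/r_j<1$ with $1<r_j<\infty$, then
\begin{equation}\label{lines}
\bigg\|\sup_s\int_{2^s}^{2^{s+1}}\prod_{j=1}^m|h_j(\cdot-te_j)|\,\frac{dt}t\bigg\|_r\lesssim\prod_{j=1}^m\|h_j\|_{r_j}
\end{equation}
uniformly in $e_1,\dots,e_m\in\R^n$. Indeed, by H\"older's inequality the supremum is at most $\prod_j(M_{e_j}|h_j|^{r_j/r})^{r/r_j}$.

Fix a Schwartz function $\phi$ on $\R^n$ with $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$. Let $P_l$ be the Fourier multiplier with symbol $\wh\phi(2^l\xi)$, and let $\Delta_l:=P_l-P_{l+1}$. The symbol of $\Delta_l$ is supported in $\{2^{-l-1}\le|\xi|\le2^{-l+1}\}$. For $1<r<\infty$ we have the classical inequalities
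\begin{equation}\label{LP}
\Big\|\sup_l|P_lf|\Big\|_r+\Big\|\Big(\sum_l|\Delta_lf|^2\Big)^{1/2}\Big\|_r\lesssim\|f\|_r.
\end{equation}
Moreover, if the Schwartz functions $G_l$ have Fourier transforms supported in $\{2^{-l-2}\le|\xi|\le2^{-l+2}\}$, then
\begin{equation}\label{annular}
\Big\|\sup_{a\le b}\Big|\sum_{l=a}^bG_l\Big|\Big\|_r\lesssim\Big\|\Big(\sum_l|G_l|^2\Big)^{1/2}\Big\|_r.
\end{equation}
To see this, we may assume that only finitely many $G_l$ are nonzero and that their indices lie in one residue class modulo $5$. With $G=\sum_lG_l$, we then have $\sum_{l\ge a}G_l=P_{a-2}G$ for $a$ in that class. So the left side of \eqref{annular} is $\lesssim\|G\|_r$, and the dual Littlewood-Paley inequality applies.

\subsection{Basic properties of multiple weights}

The following facts are known \cite{LOPTT,Park2}; we include the short proof. Note that $v_{\ww}$ does not change when $\pp$ is replaced by $c\pp$.

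\begin{lemma}\label{lem:weights}
Let $\pp\in[1,\infty)^m$ and $\ww\in A_{\pp}$.
\begin{enumerate}
\item For all sufficiently small $\eta\ge0$ and all $c\ge1$, the tuple $\ww^{1+\eta}:=(w_1^{1+\eta},\dots,w_m^{1+\eta})$ belongs to $A_{c\pp}$.
\item If every $p_j>1$, then $\ww\in A_{c\pp}$ for some $c<1$ with $\min_jcp_j>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.6]{LOPTT}, $v_{\ww}$ is an $A_\infty$ weight, and so is $w_j^{-1/(p_j-1)}$ when $p_j>1$. The reverse H\"older inequality gives $\eta_0>0$ such that
$$\langle v_{\ww}\rangle_{1+\eta_0,Q}\lesssim\langle v_{\ww}\rangle_{1,Q},\qquad\langle w_j^{-1}\rangle_{(1+\eta_0)/(p_j-1),Q}\lesssim\langle w_j^{-1}\rangle_{1/(p_j-1),Q}.$$
The second bound is trivial for $p_j=1$. The condition $\ww^{1+\eta}\in A_{c\pp}$ means that
$$\sup_Q\,\langle v_{\ww}\rangle_{1+\eta,Q}\prod_j\langle w_j^{-1}\rangle_{(1+\eta)/(cp_j-1),Q}^{p/p_j}<\infty.$$
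Since $\langle h\rangle_{t,Q}$ increases with $t$, both assertions follow from \eqref{Ap}.
\end{proof}

\subsection{Multilinear Calder\'on-Zygmund operators}\label{sec:cz}

We quote two theorems on regular kernels, and need them only for a Schwartz function $\mathfrak K$ on $\R^d$. The first is the Coifman-Meyer theorem \cite{CM}, \cite[Section 7.5]{GraM}: if $|\partial^\beta\wh{\mathfrak K}(\xi)|\le C_\beta A|\xi|^{-|\beta|}$ for all $\beta$, then
\begin{equation}\label{apriori}
\|T[\mathfrak K]\ff\|_2\lesssim A\prod_j\|f_j\|_{2m}.
\end{equation}
The second is the multiple weight estimate for maximal truncations, due to Chen \cite{Chen} and based on \cite{GT,GT2,LOPTT}.

\begin{known}[\cite{Chen}]\label{thmB}
Let $0<\alpha<1$. Suppose that \eqref{apriori} holds and that
$$|\mathfrak K(y)|\lesssim\frac A{|y|^d},\qquad|\mathfrak K(y+h)-\mathfrak K(y)|\lesssim\frac{A|h|^\alpha}{|y|^{d+\alpha}}\quad\text{for }|h|\le|y|/2.$$
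If $1<p_1,\dots,p_m<\infty$ and $\ww\in A_{\pp}$, then for all $f_j\in L_c^\infty$,
$$\Big\|\sup_{\epsilon>0}\big|T[\mathfrak K\mathbf 1_{\{|y|>\epsilon\}}]\ff\big|\Big\|_{L^p(v_{\ww})}\lesssim_\alpha A\prod_j\|f_j\|_{L^{p_j}(w_j)}.$$
\end{known}

\subsection{Weighted interpolation}

Call an operator \emph{admissible} if it has the form
$$U_\Omega\ff=\sup_\nu\big|T[\kappa^{\nu,\Omega}]\ff\big|,$$
where $\nu$ runs over a countable set and each map $\Omega\mapsto\kappa^{\nu,\Omega}$ is linear and bounded from $L^1(\Sp)$ to $L^1(\R^d)$. The next lemma is a multilinear Stein-Weiss theorem \cite{SW,COY}. We give the usual proof, which accommodates the supremum and the variable $\Omega$.

\begin{lemma}\label{lem:interp}
Let $0<\tau<1$, $1\le q_0<\infty$, $1\le p_j^0<\infty$ and $1\le p_j^1\le\infty$, with $1/p^i:=\sum_j1/p_j^i>0$ for $i=0,1$. Put
$$\frac1q=\frac{1-\tau}{q_0},\qquad\frac1{p_j}=\frac{1-\tau}{p_j^0}+\frac\tau{p_j^1},\qquad\frac1p=\sum_j\frac1{p_j}.$$
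Let $u_1,\dots,u_m$ be weights and $u=\prod_ju_j$. Suppose that $U$ is admissible and that, for all $\Omega\in L^\infty$ and $f_j\in L^\infty_c$,
\begin{align*}
\|U_\Omega\ff\|_{p^0}&\le B_0\|\Omega\|_{q_0}\prod_j\|f_j\|_{p_j^0},\\
\|u^{1/\tau}U_\Omega\ff\|_{p^1}&\le B_1\|\Omega\|_\infty\prod_j\|u_j^{1/\tau}f_j\|_{p_j^1}.
\end{align*}
Then $\|u\,U_\Omega\ff\|_p\le B_0^{1-\tau}B_1^\tau\|\Omega\|_q\prod_j\|u_jf_j\|_{p_j}$ for all $\Omega\in L^q$ and $f_j\in L_c^\infty$.
\end{lemma}

\begin{proof}
By dominated convergence and Fatou's lemma, we may assume that $|\Omega|$ on $\{\Omega\ne0\}$, and $|f_j|$ and $u_j$ on $\{f_j\ne0\}$, lie between two positive constants. Normalize $\|\Omega\|_q=\|u_jf_j\|_{p_j}=1$. On these sets define
$$\Omega_z:=\Omega|\Omega|^{q(1-z)/q_0-1},\qquad f_{j,z}:=f_j\,u_j^{1-z/\tau}|u_jf_j|^{p_j((1-z)/p_j^0+z/p_j^1)-1},$$
and extend by zero. At $z=\tau$ we recover $\Omega$ and $f_j$. For $\operatorname{Re}z=i\in\{0,1\}$, the hypothesis with constant $B_i$ applies to $\Omega_z$ and $\vec f_z$ with right side $B_i$.

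For fixed $\nu$ and $x$, the function $F(z)=T[\kappa^{\nu,\Omega_z}]\vec f_z(x)$ is entire and bounded on $0\le\operatorname{Re}z\le1$. Hirschman's lemma \cite[Lemma 1.3.8]{GraC} and Jensen's inequality give
$$|F(\tau)|\le\|F\|_{L^{p^0}(\omega_0)}^{1-\tau}\|F\|_{L^{p^1}(\omega_1)}^\tau,$$
where $\omega_i$ is a probability measure on the line $\operatorname{Re}z=i$ that depends only on $\tau$. Therefore
$$u\,U_\Omega\ff\le\Big(\int(U_{\Omega_z}\vec f_z)^{p^0}d\omega_0\Big)^{(1-\tau)/p^0}\Big(\int(u^{1/\tau}U_{\Omega_z}\vec f_z)^{p^1}d\omega_1\Big)^{\tau/p^1}$$
pointwise. H\"older's inequality in $x$ and Fubini's theorem finish the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $k:=K\mathbf 1_{\{1<|y|\le2\}}$ and $T_s:=T[k_s]$. In polar coordinates,
\begin{equation}\label{polar}
T_s\ff(x)=\int_{\Sp}\Omega(\theta)\int_{2^s}^{2^{s+1}}\prod_{j=1}^mf_j(x-t\theta_j)\,\frac{dt}t\,d\sigma(\theta).
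\end{equation}
Writing $P_l\ff=(P_lf_1,\dots,P_lf_m)$, we define
$$T_s^0\ff:=T_s(P_s\ff),\qquad T_s^\mu\ff:=T_s(P_{s-\mu}\ff)-T_s(P_{s-\mu+1}\ff)\quad(\mu\ge1).$$
Thus $T^\mu_s=T[\kappa^\mu_s]$, where $\Phi(y):=\prod_j\phi(y_j)$ and
\begin{equation}\label{kappa}
\kappa^0:=k*\Phi,\qquad\kappa^\mu:=k*(\Phi_{-\mu}-\Phi_{1-\mu})\quad(\mu\ge1).
\end{equation}
Since $k*\Phi_{-\mu}\to k$ in $L^1$, we have $T_s\ff=\sum_{\mu\ge0}T_s^\mu\ff$ pointwise. Introduce the admissible operators
$$\AV_\Omega\ff:=\sup_s|T_s\ff|,\qquad\LL^\sharp_{\Omega,\mu}\ff:=\sup_{a\le b}\Big|\sum_{s=a}^bT_s^\mu\ff\Big|.$$
The region $\{|y|>\epsilon\}$ consists of part of one dyadic annulus and all the larger ones, and for each $x$ we have $T_s\ff(x)=0$ when $s$ is large. Hence
\begin{equation}\label{split}
\LL_\Omega^*\ff\le\AV_{|\Omega|}(|f_1|,\dots,|f_m|)+\sum_{\mu\ge0}\LL^\sharp_{\Omega,\mu}\ff.
\end{equation}

In the next two propositions $f_j\in L_c^\infty$, $1<p_j<\infty$ and $1/p=\sum_j1/p_j$.

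\begin{proposition}\label{prop:unw}
If $p>1$ and $1<q\le\infty$, there is $\delta>0$ such that for all $\Omega\in L^q$ and $\mu\ge1$,
$$\|\AV_\Omega\ff\|_p+2^{\delta\mu}\|\LL^\sharp_{\Omega,\mu}\ff\|_p\lesssim\|\Omega\|_q\prod_j\|f_j\|_{p_j}.$$
\end{proposition}

\begin{proposition}\label{prop:w}
If $\ww\in A_{\pp}$ and $0<\alpha<1$, then for all $\Omega\in L^\infty$ and $\mu\ge1$,
\begin{equation}\label{whigh}
\|\AV_\Omega\ff\|_{L^p(v_{\ww})}+2^{-\alpha\mu}\|\LL^\sharp_{\Omega,\mu}\ff\|_{L^p(v_{\ww})}\lesssim_\alpha\|\Omega\|_\infty\prod_j\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
Moreover, if $\Omega\in L^1$ satisfies \eqref{cancel}, then
\begin{equation}\label{wlow}
\|\LL^\sharp_{\Omega,0}\ff\|_{L^p(v_{\ww})}\lesssim\|\Omega\|_1\prod_j\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
\end{proposition}

We now prove Theorem \ref{main}. We may assume $q<\infty$. Indeed, if $q=\infty$, Lemma \ref{lem:weights}(2) shows that the hypotheses also hold with a finite $q$, namely $q'=1/c$. By Lemma \ref{lem:weights}(1), $\ww\in A_{\pp}$, so \eqref{wlow} handles the term $\mu=0$ in \eqref{split}.

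By the same lemma, choose $0<\eta<1/(mq)$ such that $\ww^{1+\eta}\in A_{c\pp/q'}$ for all $c\ge1$. Then fix $\tau$ with
$$\frac1{(1+\eta)q'}<\tau<\frac1{q'},$$
and set
$$q_0:=(1-\tau)q,\qquad p_j^0:=(1-\tau)\Big(1+\frac1\eta\Big)p_j,\qquad p_j^1:=\tau(1+\eta)p_j.$$
These exponents satisfy the relations of Lemma \ref{lem:interp}.

Since $1-\tau>1/q$, $1/\eta>mq$ and $p>1/m$, we have $q_0>1$ and $p^0>1$. So Proposition \ref{prop:unw} applies with the exponents $q_0$ and $p_j^0$, and provides some $\delta>0$.

Since $\tau(1+\eta)>1/q'$, we have $p_j^1>p_j/q'\ge1$ and $\ww^{1+\eta}\in A_{(p_1^1,\dots,p_m^1)}$. So \eqref{whigh} applies with the exponents $p_j^1$ and the weights $w_j^{1+\eta}$. This is the second hypothesis of Lemma \ref{lem:interp} for $u_j=w_j^{1/p_j}$, because
$$u_j^{p_j^1/\tau}=w_j^{1+\eta},\qquad u^{p^1/\tau}=v_{\ww}^{1+\eta}.$$

Take $\alpha$ so small that $\delta_0:=(1-\tau)\delta-\tau\alpha>0$. Applying Lemma \ref{lem:interp} to $\AV_\Omega$ and to $\LL^\sharp_{\Omega,\mu}$, we obtain
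$$\|\AV_\Omega\ff\|_{L^p(v_{\ww})}+2^{\delta_0\mu}\|\LL^\sharp_{\Omega,\mu}\ff\|_{L^p(v_{\ww})}\lesssim\|\Omega\|_q\prod_j\|f_j\|_{L^{p_j}(w_j)}$$
for all $\Omega\in L^q$ and $\mu\ge1$. As $\|\cdot\|_{L^p(v_{\ww})}^{\min\{1,p\}}$ is subadditive, the theorem follows from \eqref{split}. \qed

\begin{remark}
The same interpolation without weights proves Theorem \ref{thmA} for $f_j\in L^\infty_c$. Again we may take $q<\infty$, and the hypothesis reads $\sum_j(1/p_j-1/q')_+<1/q$. For $\tau<1/q'$ close to $1/q'$, pick $a_j$ with $(1/p_j-\tau)_+<a_j<1/p_j$ and $\sum_ja_j<1-\tau$. Then use $1/p_j^0=a_j/(1-\tau)$ and $1/p_j^1=(1/p_j-a_j)/\tau$.
\end{remark}

\section{Proof of Proposition \ref{prop:unw}}\label{sec:unw}

The bound for $\AV_\Omega$ is immediate from \eqref{polar}, \eqref{lines} and Minkowski's inequality. For $\LL^\sharp_{\Omega,\mu}$ we need one lemma for integrable $\Omega$ and one for bounded $\Omega$.

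\begin{lemma}\label{lem:rot}
Let $1<r_0,\dots,r_m<\infty$ with $\sum_{j=0}^m1/r_j=1$, and let $J\subset\{0,\dots,m\}$ have two elements. Given functions $F_{j,s}$, let $H_j:=(\sum_s|F_{j,s}|^2)^{1/2}$ for $j\in J$ and $H_j:=\sup_s|F_{j,s}|$ for $j\notin J$. Then
$$\sum_s\int_{\R^n}\big|F_{0,s}\,T_s(F_{1,s},\dots,F_{m,s})\big|\,dx\lesssim\|\Omega\|_1\prod_{j=0}^m\|H_j\|_{r_j}.$$
\end{lemma}

\begin{proof}
For $i\in J$ write $|F_{i,s}|=a_{i,s}H_i$, where $\sum_sa_{i,s}^2\le1$ pointwise. Fix $\theta\in\Sp$ and put $\theta_0:=0$. The inequality $ab\le a^2+b^2$ gives
$$\prod_{j=0}^m|F_{j,s}(x-t\theta_j)|\le\sum_{i\in J}a_{i,s}(x-t\theta_i)^2\prod_{j=0}^mH_j(x-t\theta_j).$$
Integrate the $i$th term in $x$ and $t$, translate $x$ by $t\theta_i$, and sum in $s$. The result is
$$\int_{\R^n}H_i(x)\sum_sa_{i,s}(x)^2\int_{2^s}^{2^{s+1}}\prod_{j\ne i}H_j\big(x-t(\theta_j-\theta_i)\big)\,\frac{dt}t\,dx.$$
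The sum over $s$ is at most the supremum over $s$ of the inner integral. By H\"older's inequality and \eqref{lines} with $r=r_i'$, the whole expression is $\lesssim\prod_j\|H_j\|_{r_j}$, uniformly in $\theta$. Now integrate against $|\Omega(\theta)|\,d\sigma(\theta)$ and use \eqref{polar}.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\mu\ge1$ and $F_0,\dots,F_m\in L^2\cap L^\infty$, and suppose that $\wh{F_1}(\xi)=0$ for $|\xi|<2^{\mu-s-1}$. Then for each $i\in\{0,\dots,m\}\setminus\{1\}$,
$$\bigg|\int_{\R^n}F_0\,T_s(F_1,\dots,F_m)\,dx\bigg|\lesssim2^{-\mu/(2m)}\|\Omega\|_\infty\|F_1\|_2\|F_i\|_2\prod_{j\ne1,i}\|F_j\|_\infty.$$
\end{lemma}

\begin{proof}
By scaling we may take $s=0$ and $\|\Omega\|_\infty=1$. Put $\lambda:=2^{\mu-1}$. Integration by parts in $t$ gives
$$|\wh k(\xi)|\le\int_{\Sp}\bigg|\int_1^2e^{-2\pi it\xi\cdot\theta}\,\frac{dt}t\bigg|\,d\sigma(\theta)\lesssim\int_{\Sp}|\xi\cdot\theta|^{-1/2}\,d\sigma(\theta)\lesssim|\xi|^{-1/2}.$$

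We first transfer the oscillation of $F_1$ to the kernel. Let $\chi$ be the indicator of the ball $B(0,1/\lambda)\subset\R^n$, normalized to have integral one. Then $|1-\wh\chi(\zeta)|\lesssim(|\zeta|/\lambda)^{1/2}$ for all $\zeta$, and $|1-\wh\chi(\zeta)|\gtrsim1$ for $|\zeta|\ge\lambda$. Hence $F_1=h-\chi*h$ with $\|h\|_2\lesssim\|F_1\|_2$, and
$$T_0(F_1,\dots,F_m)=T[\kappa](h,F_2,\dots,F_m),\qquad\wh\kappa(\xi):=\wh k(\xi)\big(1-\wh\chi(\xi_1)\big).$$
The kernel $\kappa$ is bounded and supported in $\{|y|\le3\}$. Also $\|\wh\kappa\|_2\lesssim1$ and $\|\wh\kappa\|_\infty\lesssim\lambda^{-1/2}$, so that
$$\|\wh\kappa\|_{2m/(m-1)}\le\|\wh\kappa\|_2^{1-1/m}\|\wh\kappa\|_\infty^{1/m}\lesssim\lambda^{-1/(2m)}.$$

Let $\rho:=2m/(m+1)$, the exponent dual to $2m/(m-1)$. For compactly supported $g_0,\dots,g_m\in L^2$, Plancherel's theorem and H\"older's inequality give
\begin{align*}
\bigg|\int g_0\,T[\kappa](g_1,\dots,g_m)\,dx\bigg|
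&=\bigg|\int_{\R^d}\wh\kappa(\xi)\,\wh{g_0}(-\xi_1-\dots-\xi_m)\prod_{j=1}^m\wh{g_j}(\xi_j)\,d\xi\bigg|\\
&\le\|\wh\kappa\|_{\rho'}\big\||\wh{g_0}|^\rho*\dots*|\wh{g_m}|^\rho\big\|_\infty^{1/\rho}
\lesssim\lambda^{-1/(2m)}\prod_{j=0}^m\|g_j\|_2.
\end{align*}
The last step is Young's inequality for $m+1$ functions in $L^{(m+1)/m}=L^{2/\rho}$.

Finally, partition $\R^n$ into unit cubes $I$. The values of $T[\kappa]$ on $I$ depend only on the values of its inputs on $7I$. So the integral in the lemma is
$$\lesssim\lambda^{-1/(2m)}\sum_I\|F_0\|_{L^2(I)}\|h\|_{L^2(7I)}\prod_{j=2}^m\|F_j\|_{L^2(7I)}.$$
Apply the Cauchy-Schwarz inequality to the factors containing $h$ and $F_i$, and bound the others by their $L^\infty$ norms.
\end{proof}

We return to $\LL^\sharp_{\Omega,\mu}$. Fix an integer $L$ with $2^L\ge8m$, and write $l=s-\mu$. In the definition of $T_s^\mu$ substitute
$$P_{l+1}=\Delta_{l+1}+\dots+\Delta_{l+L-1}+P_{l+L},\qquad P_l=\Delta_l+P_{l+1}.$$
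After cancelling common terms, $T_s^\mu\ff$ becomes a sum of at most $(L+1)^m$ terms
$$G_s=T_s(F_{1,s},\dots,F_{m,s}),\qquad F_{j,s}\in\{\Delta_lf_j,\dots,\Delta_{l+L-1}f_j,\,P_{l+L}f_j\}.$$
The pattern of choices in each term does not depend on $s$, and at least one factor is $\Delta_lf_j$. Fix one pattern. After permuting the variables we may assume $F_{1,s}=\Delta_lf_1$, so that $F_{1,s}$ satisfies the hypothesis of Lemma \ref{lem:decay}. It suffices to estimate the admissible operator
$$U_\Omega\ff:=\sup_{a\le b}\Big|\sum_{s=a}^bG_s\Big|.$$
We claim that
\begin{equation}\label{L1end}
\|U_\Omega\ff\|_{p^0}\lesssim\|\Omega\|_1\prod_j\|f_j\|_{p_j^0}
\end{equation}
whenever $1<p^0,p_1^0,\dots,p_m^0<\infty$ and $1/p^0=\sum_j1/p_j^0$, and that
\begin{equation}\label{Linfend}
\|U_\Omega\ff\|_{p^1}\lesssim2^{-\mu/(2m)}\|\Omega\|_\infty\prod_j\|f_j\|_{p_j^1}
\end{equation}
for one choice of $p_j^1\in\{2,\infty\}$ with $1/p^1=\sum_j1/p_j^1>0$.

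\medskip

{\bf Case 1.} A second factor, say $F_{2,s}$, is of $\Delta$ type.

We use $U_\Omega\ff\le\sum_s|G_s|$. Duality, Lemma \ref{lem:rot} with $J=\{1,2\}$ and $F_{0,s}$ independent of $s$, and \eqref{LP} give \eqref{L1end}. Lemma \ref{lem:decay} with $i=2$ gives
$$\sum_s\|G_s\|_1\lesssim2^{-\mu/(2m)}\|\Omega\|_\infty\sum_s\|F_{1,s}\|_2\|F_{2,s}\|_2\prod_{j\ge3}\|f_j\|_\infty.$$
The sum on the right is $\lesssim\|f_1\|_2\|f_2\|_2$ by the Cauchy-Schwarz inequality and \eqref{LP}. This is \eqref{Linfend} for the exponents $(2,2,\infty,\dots,\infty)$.

\medskip

{\bf Case 2.} $F_{j,s}=P_{l+L}f_j$ for all $j\ge2$.

By the choice of $L$, $\wh{G_s}$ is supported in $\{2^{-l-2}\le|\xi|\le2^{-l+2}\}$. By \eqref{annular}, we may therefore replace $U_\Omega\ff$ by $(\sum_s|G_s|^2)^{1/2}$. Duality in $L^{p^0}(\ell^2)$, Lemma \ref{lem:rot} with $J=\{0,1\}$, and \eqref{LP} give \eqref{L1end}. Lemma \ref{lem:decay} with $i=0$ gives
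$$\sum_s\|G_s\|_2^2\lesssim2^{-\mu/m}\|\Omega\|_\infty^2\sum_s\|F_{1,s}\|_2^2\prod_{j\ge2}\|f_j\|_\infty^2.$$
By \eqref{LP}, this yields \eqref{Linfend} for the exponents $(2,\infty,\dots,\infty)$.

\medskip

Now let $p_j$ and $q$ be as in the proposition, and define $p_j^0$ by $1/p_j=(1-\tau)/p_j^0+\tau/p_j^1$. If $\tau>0$ is small enough, then \eqref{L1end} holds for these exponents and $1/(1-\tau)\le q$. Lemma \ref{lem:interp} with $q_0=1$ and $u_j=1$ gives
$$\|U_\Omega\ff\|_p\lesssim2^{-\tau\mu/(2m)}\|\Omega\|_{1/(1-\tau)}\prod_j\|f_j\|_{p_j}.$$
Since $\|\Omega\|_{1/(1-\tau)}\lesssim\|\Omega\|_q$, the proof is complete. \qed

\section{Proof of Proposition \ref{prop:w}}\label{sec:w}

The bound for $\AV_\Omega$ follows from \eqref{ptM} and \eqref{wM}. For the other two bounds, let $A:=\|\Omega\|_\infty$ if $\mu\ge1$ and $A:=\|\Omega\|_1$ if $\mu=0$. Since $k$ is supported in $\{|y|\le2\}$ and $\Phi$ is a Schwartz function, \eqref{kappa} gives
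\begin{equation}\label{kappaest}
|\kappa^\mu(y)|+2^{-\mu}|\nabla\kappa^\mu(y)|\lesssim A(1+|y|)^{-d-2}.
\end{equation}
Fix $N\ge1$ and let $\mathfrak K:=\sum_{|s|\le N}\kappa_s^\mu$. Summing \eqref{kappaest} over the scales, we get $|\mathfrak K(y)|\lesssim A|y|^{-d}$ and $|\nabla\mathfrak K(y)|\lesssim2^\mu A|y|^{-d-1}$. Thus, for $|h|\le|y|/2$,
$$|\mathfrak K(y+h)-\mathfrak K(y)|\lesssim\frac A{|y|^d}\min\Big\{1,\frac{2^\mu|h|}{|y|}\Big\}\le2^{\alpha\mu}A\frac{|h|^\alpha}{|y|^{d+\alpha}}.$$

The bound \eqref{apriori} also holds. For $\mu\ge1$ it is contained in Proposition \ref{prop:unw}. For $\mu=0$, the function $\wh{\kappa^0}=\wh k\,\wh\Phi$ is supported in a fixed ball, has derivatives of size $O(A)$, and vanishes at the origin by \eqref{cancel}. Hence $|\partial^\beta\wh{\mathfrak K}(\xi)|\lesssim_\beta A|\xi|^{-|\beta|}$, and the Coifman-Meyer theorem applies. Theorem \ref{thmB} is therefore available for $\mathfrak K$ with constant $2^{\alpha\mu}A$.

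It remains to compare the two kinds of truncation. For $|a|\le N$,
$$\Big|\sum_{s=a}^N\kappa_s^\mu(y)-\mathfrak K(y)\mathbf 1_{\{|y|>2^a\}}\Big|\lesssim A\,2^{-ad}(1+2^{-a}|y|)^{-d-2}.$$
This follows by summing \eqref{kappaest} over $s\ge a$ when $|y|\le2^a$, and over $s<a$ when $|y|>2^a$. By \eqref{ptM},
$$\sup_{-N\le a\le b\le N}\Big|\sum_{s=a}^bT_s^\mu\ff\Big|\lesssim\sup_{\epsilon>0}\big|T[\mathfrak K\mathbf 1_{\{|y|>\epsilon\}}]\ff\big|+A\,\mathbf M\ff.$$
By Theorem \ref{thmB} and \eqref{wM}, the $L^p(v_{\ww})$ norm of the right side is $\lesssim_\alpha2^{\alpha\mu}A\prod_j\|f_j\|_{L^{p_j}(w_j)}$, uniformly in $N$. Letting $N\to\infty$ proves \eqref{whigh} and \eqref{wlow}. \qed

\end{document}
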